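\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\um}{\underline{m}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uo}{\underline{1}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
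\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\title[Partial weight one and complex multiplication]{Hilbert modular forms of partial weight one have complex multiplication for almost all principal series types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert cusp forms of partial weight one without complex multiplication exist, but computations suggest that they are rare. Fix a totally real field, a paritious partial weight one, a central character and a tame level. We prove that for $100\%$ of the pairs $(\fp,\mu_0)$, where $\fp$ is a prime of degree one and $\mu_0$ a character of its residue field, every eigenform which is a principal series of tame type $\mu_0\oplus\mu_0^{-1}$ at $\fp$ has complex multiplication. The wild ramification at $\fp$ is arbitrary.

The proof transfers the Galois conjugates of such a form to small weights by means of the Igusa tower. Letting $\fp$ vary produces a family in characteristic zero whose Hecke eigenvalues are exponential sums in the weight, and this family is studied by $p$-adic interpolation.
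\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Partial weight one, complex multiplication and $p$-adic families}

A Hilbert modular form has \emph{partial weight one} when some, but not all, of its weights are equal to $1$. The two usual ways of counting forms fail for these weights. There is no dimension formula, as there is when all weights are at least $2$. The Galois representations, constructed by Jarvis \cite{Jar}, have infinite image, in contrast with parallel weight one \cite{RT}. For a long time the only known examples had complex multiplication (CM). Moy and Specter \cite{MS} found a conjugate pair of non-CM forms of weight $(5,1)$ over $\Q(\sqrt5)$, and in every other space that they computed all forms were CM. This leaves the problem of proving that a typical space of partial weight one contains only CM forms.

In parallel weight one, finiteness of the image forces a form with an inertial type of large projective order to be dihedral. Ghate and Vatsal \cite{GV} used this to show that a non-CM Hida family has finitely many classical points of weight one, and \cite{BGV} treats totally real fields. With partial weight one in view, Stubley \cite{Stu} gave a proof of the theorem of \cite{GV} which avoids finiteness of the image. He combines the automatic ordinarity of weight one forms, bounds for sums of roots of unity, and the work of Hida on Hecke fields (see \cite{Hid}), and he outlines a conditional extension to Hilbert forms. In all these works the prime $p$ is fixed and its exponent in the level grows.

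Here we let the prime vary, and we solve the problem above for principal series types: for almost all of them there is no non-CM form at all. We know of no earlier result in the literature which proves this for an infinite set of prime levels.

\subsection{Main results}\label{ss:main}
Let $\Sigma$ be the set of embeddings of a totally real field $F$. We fix a weight $\uk=2\un+\uo$, with $\un\in\Z_{\geq0}[\Sigma]$ non-zero, and we suppose that \emph{$n_{\tau_0}=0$ for some $\tau_0\in\Sigma$}. These are all the paritious partial weights one. We also fix a Hecke character $\psi$ of finite order and an integer $N$.

Let $\fp$ be a prime of $F$ of prime norm $p$, prime to $N$ and unramified for $F$ and $\psi$. Let $\mu$ be a character of finite order of $\cO_\fp^\times=\Z_p^\times$. We denote by $\cA(\fp,\mu)$ the finite set of cuspidal automorphic representations $\pi$ of $\GL_2(\mathbb{A}_F)$ such that:
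\begin{itemize}
\item[(i)] $\pi$ has weight $\uk$ and central character $\psi$;
\item[(ii)] the conductor of $\pi$ away from $\fp$ divides $N$;
\item[(iii)] $\pi_\fp$ is a principal series $\pi(\chi_1,\chi_2)$ with $\chi_1|_{\Z_p^\times}=\mu$, and hence $\chi_2|_{\Z_p^\times}=\mu^{-1}$.
\end{itemize}
We say that $\pi$ has CM if $\pi\simeq\pi\otimes\eta$ for a character $\eta\neq1$. The \emph{tame part} of $\mu$ is its restriction to $\F_p^\times\subset\Z_p^\times$, and $d(\mu)$ denotes the order of the tame part. We write $\varphi$ for Euler's function.

\begin{thm}\label{t:main}
Let $\varepsilon>0$. There is a set of primes $\cP_\varepsilon$ of density zero with the following property. If $\fp\notin\cP_\varepsilon$ and $\varphi(d(\mu))\geq\varepsilon p$, then every $\pi\in\cA(\fp,\mu)$ has CM.
\end{thm}

For a character $\mu_0$ of $\F_p^\times$, let $\cA[\fp,\mu_0]$ be the union of the sets $\cA(\fp,\mu)$ over the infinitely many $\mu$ with tame part $\mu_0$.

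\begin{cor}\label{c:main}
Consider the pairs $(\fp,\mu_0)$ with $p\leq X$, and let $X\to\infty$.
\begin{itemize}
\item[(i)] The proportion of pairs for which $\cA[\fp,\mu_0]$ contains only CM forms tends to $1$.
\item[(ii)] If $\fp$ is restricted to a suitable set of positive density, the proportion of pairs for which $\cA[\fp,\mu_0]$ is empty tends to $1$.
\end{itemize}
\end{cor}

The characters $\mu_0$ index the components of the weight space for the $\fp$-nearly ordinary families whose weight varies at $\tau_0$. So on almost every component, these families have no classical non-CM point of weight $\uk$.

The proof has three steps. First, if $\mu(y)\equiv y^a$ modulo a suitable prime above $p$, then $\cA(\fp,\mu)$ embeds, by a congruence, into a set of forms of weight $\uk+2a\tau_0$ which does not depend on $\fp$. The forms obtained are ordinary at $\fp$ (proposition \ref{p:cong}). Second, we apply this to all Galois conjugates $\mu^j$ of $\mu$. By a theorem of Loxton, symmetric functions of Hecke eigenvalues are short sums of roots of unity, as in \cite{Stu}. As $\fp$ grows we obtain sets $W_j$ of non-CM forms of weight $\uk+2aj\tau_0$, in characteristic zero, for which these functions are exponential sums in $j$ (proposition \ref{p:exp}). Third, at an ordinary prime we interpolate the $W_j$ in $j$. This forces a multiplicative relation between Satake parameters in three different weights (proposition \ref{p:mono}), and such a relation can hold only on a set of density zero.

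\subsection{About the hypotheses}
Some condition on $\mu$ is necessary, since a non-CM form of level $N$ belongs to $\cA(\fp,1)$ for every $\fp$. We expect $\cP_\varepsilon$ to be finite, but we prove only that it has density zero, and the proof is not effective. Supercuspidal types are not covered, because the third step uses ordinarity.

\part{Background}

\section{Basic notations}
We regard $\Qb$ as a subfield of $\mathbb{C}$, and write $x^{\um}=\prod_\tau\tau(x)^{m_\tau}$ for $x\in F^\times$. Densities are natural densities. Enlarging $N$, we assume that it is divisible by $4$, by the discriminant of $F$ and by the conductor of $\psi$. We put $M=N^3$.

An \emph{eigenform} is a cuspidal automorphic representation $\pi$ of $\GL_2(\mathbb{A}_F)$ with central character $\psi$, generated by a holomorphic form of some weight $2\um+\uo$, $\um\in\Z_{\geq0}[\Sigma]$. We use the unitary normalization $L(s,\pi)=\sum\lambda_\pi(\fm)\mathrm{N}\fm^{-s}$. The \emph{Satake parameters} at an unramified prime $\fl$ are the roots of $X^2-\lambda_\pi(\fl)X+\psi(\fl)$.

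An \emph{admissible pair} $(\fp,\iota)$ consists of a prime $\fp$ of prime norm $p\nmid N$ and an embedding $\iota:\Qb\to\Qb_p$ such that $\iota\circ\tau_0$ induces $\fp$. Given such a pair we omit $\iota$ from the notation, we normalize $|p|=p^{-1}$, and $\equiv$ denotes congruence modulo the maximal ideal of $\overline\Z_p$. We choose a totally positive $\gamma\in F$ which is a uniformizer at $\fp$ and a unit at the other primes above $p$. As $\fp$ has degree one, $|\gamma^{\um}|=p^{-m_{\tau_0}}$.

We fix a Galois number field $K$ containing $F$ and the values of $\psi$. Adjoining roots of unity, we arrange that $K\cap\Q^{\rm ab}=\Q(\zeta_D)$ with $D$ even. Thus, if $j\equiv1\pmod D$ is prime to $n$, some element of $\Gal(\Qb/K)$ raises the $n$-th roots of unity to the power $j$.

\section{Hilbert modular forms}
This section collects the standard facts about Fourier expansions and Hilbert modular varieties that we use.

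\subsection{Hecke eigenvalues}\label{ss:eigen}
By \cite{Shi}, the Fourier coefficients of a newform generate a number field and have bounded denominators. For $\sigma\in\Gal(\Qb/\Q)$ there is a unitary cuspidal representation $\pi^\sigma$, of the same conductor, with $\lambda_{\pi^\sigma}=\sigma\circ\lambda_\pi$. If $\sigma$ fixes $K$, the weight and the central character are unchanged. As the weights are odd, a local component $\pi(\chi_1,\chi_2)$ becomes $\pi(\sigma\chi_1,\sigma\chi_2)$. Hence, writing $\cA^{\rm nc}$ for the non-CM members of $\cA$,
\begin{equation}\label{e:conj}
\cA^{\rm nc}(\fp,\mu)^\sigma=\cA^{\rm nc}(\fp,\sigma\mu),\qquad\sigma\in\Gal(\Qb/K).
\end{equation}
For each prime $\fl$ we fix a totally positive generator $\varpi_\fl$ of some power $\fl^h$, $h\geq1$.

\begin{lemma}\label{l:bounds}
Let $\pi$ be an eigenform of weight $2\um+\uo$, unramified at $\fl$, and let $x$ be a Satake parameter at $\fl$.
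\begin{itemize}
\item[(i)] The numbers $x^h\varpi_\fl^{\um}$ and $\lambda_\pi(\fl)\varpi_\fl^{\um}$ are algebraic integers. If $\fl=\fp$ belongs to an admissible pair, then $|x|\leq p^{m_{\tau_0}}$.
\item[(ii)] We have $\lambda_\pi(\fl)=\psi(\fl)\overline{\lambda_\pi(\fl)}$, and all conjugates of $\lambda_\pi(\fl)$ have complex modulus at most $2\,\mathrm{N}\fl^{1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
The numbers $\lambda_\pi(\fl^{hi})\varpi_\fl^{i\um}$, $i\geq0$, are Fourier coefficients of the newform. At a finite place where $x$ is not integral, the other parameter $\psi(\fl)/x$ is integral, so $\lambda_\pi(\fl^{hi})$ has the valuation of $x^{hi}$. Boundedness of denominators shows that $x^h\varpi_\fl^{\um}$ is integral. Then so is $x\varpi_\fl^{\um}$, and (i) follows. Part (ii) holds because every $\pi^\sigma$ is unitary.
\end{proof}

\begin{defi}
Let $\Pi$ be an eigenform of weight $2\um+\uo$ with $b=m_{\tau_0}\geq1$, unramified at $\fp$. It is \emph{ordinary} at $(\fp,\iota)$ if $|\lambda_\Pi(\fp)|=p^b$. In this case $x_\Pi$ denotes the Satake parameter at $\fp$ with $|x_\Pi|=p^b$, and $u_\Pi=p^bx_\Pi$.
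\end{defi}

\subsection{Geometric modular forms}\label{ss:geom}
Our references are \cite{Rap,Kat,AG,DS}. Fix an admissible pair. For a fractional ideal $\fc$ prime to $p$, let $Y_\fc$ be the scheme over $\Z_p$ which classifies polarized Hilbert--Blumenthal abelian varieties $A$ with $\mu_M$-level structure. The polarization module is chosen so that $q$-expansions at $\infty$ are indexed by $\fc^{-1}$. Let $Y_\fc(\fp^\nu)$ classify in addition an embedding $i:\mu_{p^\nu}\hookrightarrow A[\fp^\nu]$. These schemes are smooth with geometrically irreducible fibres \cite{Rib}, so the $q$-expansion principle holds on them.

An element of the module $S_{\um}(R)$ of cusp forms of level $U_1(M)$, weight $2\um+\uo$ and central character $\psi$ is a collection $f=(f_\fc)$ of cuspidal sections of $\omega^{2\um+\uo}$ on the $Y_{\fc,R}$, with $q$-expansions $\sum_{\xi\in\fc^{-1}}C_\fc(\xi)q^\xi$, such that:
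\begin{itemize}
\item[(S1)] $C_\fc(\delta\xi)=\delta^{\um}C_{\delta\fc}(\xi)$ for all totally positive $\delta\in F^\times$ prime to $p$;
\item[(S2)] each ideal $\mathfrak a$ prime to $Mp$, acting through the Serre tensor construction $A\mapsto A\otimes\mathfrak a$ and normalized by $\mathrm{N}\mathfrak a$, acts by the central character $\psi$.
\end{itemize}
The normalization in (S2) does not depend on $\um$. The newform of an eigenform $\Pi$ has $C_\fc(\xi)=\lambda_\Pi(\xi\fc)\xi^{\um}$. In every weight, the operator $T_\fl$ for $\fl\nmid Np$ is given by
\begin{equation}\label{e:hecke}
C_\fc(\xi)\longmapsto C_{\fl\fc}(\xi)+\psi(\fl)C_{\fl^{-1}\fc}(\xi).
\end{equation}
Put $\fc'=\gamma\fp^{-1}\fc$. On collections of $q$-series we define
\[
(Uf)_{\fc'}=\sum_{\xi\in\fc'^{-1}}C_\fc(\gamma\xi)q^\xi,\qquad (Vf)_\fc=\sum_{\xi\in\fc'^{-1}}C_{\fc'}(\xi)q^{\gamma\xi}.
\]

Let $S^\circ_{\um}\subset S_{\um}$ be the common kernel of the $U_{\mathfrak q}$ for $\mathfrak q\mid N$. It consists of the forms with $C_\fc(\xi)=0$ unless $\xi\fc$ is prime to $N$.

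\begin{lemma}\label{l:lift}
For each $\um$ there is a finite set $\cB$ of eigenforms of conductor dividing $M$ whose $N$-depleted newforms $g_\Pi$ are a basis of $S^\circ_{\um}(\Qb_p)$. If $p$ is large in terms of $\um$, their reductions are a basis of $S^\circ_{\um}(\Fb_p)$ and have pairwise distinct systems of eigenvalues for the $T_\fl$.
\end{lemma}
\begin{proof}
The first claim is the theory of newforms. The module $S^\circ_{\um}$ is cut out by finitely many linear conditions in a finite sum of spaces of sections of coherent sheaves on toroidal compactifications. All of these are defined over a ring of $S$-integers, so its formation commutes with reduction at all large primes. Finally, finitely many $T_\fl$ separate the members of $\cB$, and they still do so modulo large primes.
\end{proof}

\subsection{Operators in characteristic $p$}\label{ss:charp}
On the special fibres we have the following objects, for which we refer again to \cite{Kat,AG,DS}.
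\begin{itemize}
\item[(H)] The partial Hasse invariant $H$ has weight $(p-1)\tau_0$ and $q$-expansion $1$. Its divisor $Z$ is reduced. The special fibre of $Y_\fc(\fp^\nu)$ is the Igusa cover of the complement of $Z$, with group $(\Z/p^\nu)^\times$. On it there is a section $H_0$ of $\omega_{\tau_0}$, defined by $i^*H_0=dT/T$. It has $q$-expansion $1$ and is compatible with isogenies of degree prime to $p$.
\item[($\theta$)] The operator $\theta:q^\xi\mapsto\tau_0(\xi)q^\xi$ acts on forms with poles along $Z$. It raises the weight by $2\tau_0$ and the order of the pole by at most one.
\item[(V)] The operator $V$ is pull-back by a partial Frobenius, which is a finite surjective morphism from the special fibre of $Y_\fc$ to that of $Y_{\fc'}$. It multiplies the weight at $\tau_0$ by $p$ and fixes the other weights. As $VH=H^p$, it multiplies the order of a pole along $Z$ by $p$.
\end{itemize}

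\section{Galois representations}
For an eigenform $\Pi$ of conductor dividing $M$ and an embedding $\Qb\to\Qb_p$, let $\rho_\Pi$ be the semisimple two-dimensional representation of $G_F$, unramified outside $Np$, for which arithmetic Frobenius at $\fl$ has trace $\lambda_\Pi(\fl)$ and determinant $\psi(\fl)$. See \cite{Jar} for the weights which are not regular. We need three properties of these representations. All eigenforms in this section have conductor dividing $M$.

\begin{lemma}\label{l:conv}
Let $p\nmid N$, and let $W,W_1,W_2,\dots$ be sets of $r$ eigenforms each, of arbitrary weights. Suppose that $\prod_{\Pi\in W_i}(X-\lambda_\Pi(\fl))$ tends $p$-adically to $\prod_{\Pi\in W}(X-\lambda_\Pi(\fl))$ for every $\fl\nmid Np$. Then $\sum_{W_i}\tr\rho_\Pi(g)\to\sum_W\tr\rho_\Pi(g)$ for every $g\in G_F$.
\end{lemma}
\begin{proof}
There are finitely many systems of eigenvalues modulo $p$ in level $M$. Indeed, in regular weight they occur in the Betti cohomology modulo $p$ of the Hilbert modular variety of full level $Mp$ \cite{AS}, and multiplication by the form $E$ of \S\ref{s:app} reduces the other weights to this case. So for $i$ large the representations $\bigoplus_{W_i}\rho_\Pi$ and $\bigoplus_W\rho_\Pi$ have the same semisimple reduction.

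They then define points of one universal deformation ring of determinants. This ring is Noetherian and is topologically generated by the coefficients of characteristic polynomials \cite[\S3.1]{Che}. By Chebotarev's theorem, the coefficients at finitely many Frobenius elements generate it. These converge by hypothesis, so the points converge on every element of the ring.
\end{proof}

\begin{lemma}\label{l:ord}
Let $\Pi$ be ordinary at $(\fp,\iota)$, of weight $2\um+\uo$, and put $b=m_{\tau_0}$. Let $g\in G_{F_\fp}$ induce the $e$-th power of Frobenius, and let $y$ be the value of the cyclotomic character at $g$. Then
\[
\tr\rho_\Pi(g)=y^{-b}u_\Pi^e+y^b\bigl(\psi(\fp)/u_\Pi\bigr)^e.
\]
\end{lemma}
\begin{proof}
If all $m_\tau\geq1$, then by \cite[Theorem 1]{Ski} the restriction of $\rho_\Pi$ to $G_{F_\fp}=G_{\Q_p}$ is crystalline, with Hodge--Tate weights $\pm b$ and with Frobenius eigenvalues given by the Satake parameters. The Newton and Hodge polygons agree, so the restriction is reducible and the formula follows. The remaining weights are deduced by congruences in \S\ref{s:app}.
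\end{proof}

\begin{lemma}\label{l:dens}
Let $\Pi_1,\dots,\Pi_s$ be non-CM eigenforms, each having a non-integral unramified Hecke eigenvalue. Suppose that $\Pi_1$ is not a twist of any $\Pi_i$ with $i\geq2$. Let $e_1,\dots,e_s\in\Z$ with $e_1\neq0$. Then the primes at which there are Satake parameters $x_i$ of $\Pi_i$ with $\prod x_i^{e_i}=1$ have density zero.
\end{lemma}
\begin{proof}
Fix any coefficient prime and write $\rho_i=\rho_{\Pi_i}$. If $\rho_i$ were reducible, it would be a sum of algebraic Hecke characters by \cite{Hen}, contradicting cuspidality. It is not induced, because $\Pi_i$ is non-CM. Its determinant has finite order, and its image is infinite because some trace is not integral. So the Zariski closure of its image has identity component $\SL_2$.

Let $G$ be the Zariski closure of the image of $\bigoplus\rho_i$. Its Lie algebra is a product of copies of $\mathfrak{sl}_2$. Exactly one factor maps isomorphically to the first $\mathfrak{sl}_2$, and this factor is stable under $G$. If it also mapped non-trivially to the $i$-th one, then $\rho_1$ and $\rho_i$ would be projectively equivalent and $\Pi_1$ would be a twist of $\Pi_i$. Hence $G\supset\SL_2\times1\times\dots\times1$.

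The product of $\prod x_i^{e_i}-1$ over all choices of eigenvalues $x_i$ is a regular class function on $G$. Since $e_1\neq0$, it does not vanish identically on any coset of $\SL_2\times1\times\dots\times1$. Its zero set therefore contains no component of $G$, and so has Haar measure zero in the Galois image. Chebotarev's theorem \cite{Ser81} gives the result.
\end{proof}

\part{Families in the weight}

\section{Congruences with forms of small weight}
In this section we trade the ramification at $\fp$ for an increase of the weight at $\tau_0$. The use of the Igusa tower and the bound on poles follow the arguments of Serre \cite{Ser73} and Gross \cite{Gro} for $F=\Q$.

\begin{prop}\label{p:cong}
Let $a\geq1$. There are a finite set $\cB_a$ of eigenforms of weight $\uk+2a\tau_0$ and conductor dividing $M$, and a number $p_0(a)$, with the following property. Let $(\fp,\iota)$ be admissible with $p\geq p_0(a)$, and suppose that $\mu(y)\equiv y^a$ for all $y\in\Z_p^\times$. Then there is an injection $\cA(\fp,\mu)\to\cB_a$, $\pi\mapsto\Pi$, such that:
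\begin{itemize}
\item[(i)] $\lambda_\pi(\fl)\equiv\lambda_\Pi(\fl)$ for all $\fl\nmid Np$;
\item[(ii)] $\Pi$ is ordinary at $(\fp,\iota)$;
\item[(iii)] if $\pi$ is non-CM, then so is $\Pi$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\cB_a$ be the set of lemma \ref{l:lift} for $\um=\un+a\tau_0$. We take $p$ large enough for that lemma, and $p-1>2a$, so that $\mu^2\neq1$. Let $p^\nu$ be the conductor of $\mu$.

\emph{Step 1: the operator $U$ is invertible.} For $\pi\in\cA(\fp,\mu)$, consider the pure tensor which is the depleted newvector at the primes dividing $N$, is spherical away from $N\fp$, and has Kirillov function $|y|^{1/2}\chi_1(y)\mathbf 1_{\Z_p}(y)$ at $\fp$. The vector at $\fp$ is the twist by $\chi_1$ of the newvector of $\pi(1,\chi_2/\chi_1)$, so $K_0(p^\nu)$ acts on it through a character of the diagonal entries. We obtain a collection $f_\pi$ of cusp forms of weight $\uk$ on the generic fibres of the $Y_\fc(\fp^\nu)$. It satisfies (S2), and its coefficients are
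\begin{equation}\label{e:coeff}
C_\fc(\xi)=\chi_1(\xi)\lambda_\pi(\fm)\xi^{\un}\qquad\text{if }\xi\fc=\fp^i\fm\text{ with $\fm$ prime to }N\fp,
\end{equation}
and zero otherwise. In particular $Uf_\pi=\chi_1(\gamma)\gamma^{\un}f_\pi$.

Let $\cO$ be the ring of integers of a large finite extension of $\Q_p$. Let $L$ be the set of elements with $q$-expansions in $\cO$ inside the span of the $f_\pi$. It is a lattice of rank $\#\cA(\fp,\mu)$, stable under $U$ and the $T_\fl$. Since $n_{\tau_0}=0$, the number $\gamma^{\un}$ is a unit, so $\chi_1(\gamma)$ is integral. The same argument for $\mu^{-1}$ shows that $\chi_2(\gamma)$ is integral. Their product is a root of unity, so both are units. Thus $U$ is an automorphism of $L$.

\emph{Step 2: descent from the Igusa cover.} By the $q$-expansion principle, each $f\in L$ has a reduction $\bar f$ on the Igusa covers. Put $f^\flat=\bar fH_0^{2a}$. It has weight $\uk+2a\tau_0$, it has the same $q$-expansions as $\bar f$, and it satisfies (S2). By \eqref{e:coeff},
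\[
C_\fc(\delta\xi)=\mu(\delta)\delta^{\un}C_{\delta\fc}(\xi)\equiv\delta^{\un+a\tau_0}C_{\delta\fc}(\xi),
\]
so $f^\flat$ also satisfies (S1) for $\un+a\tau_0$. Let $\alpha\equiv1\pmod M$ be totally positive and prime to $p$. Multiplication by $\alpha$ identifies $A\otimes(\alpha)$ with $A$. Under this identification, (S1) for $\delta=\alpha^2$ and (S2) for $\mathfrak a=(\alpha)$ together say that $f^\flat$ is invariant under $i\mapsto\alpha i$. Hence $f^\flat$ descends to the complement of $Z$. The forms $f^\flat$ span an $\Fb_p$-vector space $L^\flat$ of dimension $\#\cA(\fp,\mu)$, on which $U$ is bijective.

\emph{Step 3: there are no poles.} Put $w=2a+1\geq3$, the weight at $\tau_0$. For $f\in L^\flat$ we have
\[
f-H^{-2}\theta^{p-1}f=H^{-w}\,VUf,
\]
because both sides have the same weight and the same $q$-expansions. Let $e$ be the largest order of a pole along $Z$ of an element of $L^\flat$, and suppose that $e\geq1$. Choose $f$ such that $Uf$ has a pole of order $e$. By \S\ref{ss:charp}, the right side has a pole of order $pe+w$, while the left side has poles of order at most $e+p+1$. This gives $(p-1)e\leq p+1-w\leq p-2$, which is absurd.

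So the elements of $L^\flat$ are holomorphic. They are cuspidal, since every cusp of $Y_\fc$ lifts to $Y_\fc(\fp^\nu)$. Therefore
\[
L^\flat\subset S^\circ_{\un+a\tau_0}(\Fb_p),
\]
and the inclusion commutes with the $T_\fl$ by \eqref{e:hecke}.

\emph{Step 4: conclusion.} By lemma \ref{l:lift}, the right side is a sum of distinct characters of the Hecke algebra. Hence the members of $\cA(\fp,\mu)$ are pairwise incongruent, and each is congruent to a unique $\Pi\in\cB_a$. This defines the injection and proves (i).

A primitive multiple of $f_\pi$ reduces to a non-zero multiple of $\bar g_\Pi$. Both $f_\pi$ and $g_\Pi$ have coefficient $1$ at $(\fc,\xi)=(\cO_F,1)$, so their $q$-expansions are congruent. The coefficient at $(\gamma^{-1}\fp,\gamma)$ gives $\lambda_\Pi(\fp)\gamma^{\un+a\tau_0}\equiv\chi_1(\gamma)\gamma^{\un}$, which is a unit. This is (ii).

Finally, suppose that $\Pi\simeq\Pi\otimes\eta$ with $\eta\neq1$. Then $\eta$ is quadratic and unramified outside $N\infty$, so it belongs to a fixed finite set. Thus $\pi$ and $\pi\otimes\eta$ both lie in the set $\cA(\fp,\mu)$ formed with a fixed power of $N$ in place of $N$. They are congruent by (i). For $p$ large, the incongruence proved above applies at this level too, and gives $\pi\simeq\pi\otimes\eta$. This proves (iii).
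\end{proof}

\section{Exponential families}\label{s:exp}
From now on $\cP=\cP_\varepsilon$ is the set of primes $\fp$ for which there is a character $\mu_\fp$ with $\varphi(d(\mu_\fp))\geq\varepsilon p$ and $\cA^{\rm nc}(\fp,\mu_\fp)\neq\emptyset$. \emph{We assume that $\cP$ does not have density zero}, and in this section we construct from it a family of eigenforms of level $M$.

\subsection{Sums of roots of unity}
The \emph{house} of an algebraic number is the largest complex modulus of its conjugates. Loxton's theorem \cite{Lox} states that a cyclotomic integer of house at most $B$ is a sum of $O_B(1)$ roots of unity. We need the following variant; compare \cite{DZ}.

\begin{lemma}\label{l:lox}
There is a finite set $\mathscr C\subset K$ such that, for every multiple $n$ of $D$, each integer of $K(\zeta_n)$ of house at most $B$ is a sum of $O_B(1)$ terms $c\zeta$ with $c\in\mathscr C$ and $\zeta^n=1$.
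\end{lemma}
\begin{proof}
Let $\mathscr C$ be a basis of $K$ over $\Q(\zeta_D)$ whose dual basis for the trace form is integral. It is also a basis of $K(\zeta_n)$ over $\Q(\zeta_n)$. The coordinates of our element lie in $\Z[\zeta_n]$ and have house $O(B)$, so they are sums of $O_B(1)$ roots of unity.

These roots may be taken of order dividing $n$. Indeed, let $n'$ be even and $q$ prime. Then $\Z[\zeta_{n'q}]$ has a power basis over $\Z[\zeta_{n'}]$, generated by $\zeta_{n'q}$ if $q\mid n'$ and by $\zeta_q$ otherwise. Taking the coefficient of $1$ is a retraction onto $\Z[\zeta_{n'}]$ which sends each root of unity to a root of unity or to $0$. We apply such retractions repeatedly.
\end{proof}

\subsection{Construction}
The complements in $\cP$ of the sets of density zero form a proper filter. We fix an ultrafilter containing it, and say that a property holds for \emph{most} $\fp$ if it holds on a member of the ultrafilter. Such a member never has density zero. A function on $\cP$ with finitely many values is constant for most $\fp$.

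Complete each $\fp\in\cP$ to an admissible pair $(\fp,\iota_\fp)$, and write $d_\fp=d(\mu_\fp)$. Let $\mathcal Q$ be the set of prime numbers which divide $d_\fp$ for most $\fp$. Since $\varphi(d_\fp)/d_\fp\geq\varepsilon$, every finite product $\prod(1-1/q)$ over elements of $\mathcal Q$ is at least $\varepsilon$. So $\sum_{q\in\mathcal Q}1/q$ converges. By Dirichlet's theorem, every reduced residue class contains infinitely many primes outside $\mathcal Q$. We put
\[
J=\{j\geq1:\ j\equiv1\ (\mathrm{mod}\ D),\ j\text{ has no prime factor in }\mathcal Q\},
\]
with the topology induced from $\hat\Z$. It is closed under multiplication. Multiplying by primes outside $\mathcal Q$ which are close to $1$ in $\hat\Z$, we see that:
\begin{itemize}
\item[(J)] every $j\in J$ is the limit in $\hat\Z$ of a sequence of elements of $J$ tending to $+\infty$.
\end{itemize}

We may assume that there is an integer $a\geq1$ with $\mu_\fp(y)\equiv y^a$ for most $\fp$. Indeed, $m=(p-1)/d_\fp$ is at most $1/\varepsilon$, and $\mu_\fp(y)\equiv y^{mv}$ for some $v$ prime to $Dd_\fp$. For most $\fp$, both $m$ and $v\bmod D$ are constant. Choose a prime $q\notin\mathcal Q$ with $q\equiv v\pmod D$. For most $\fp$ it does not divide $d_\fp$, and by \eqref{e:conj} we may replace $\mu_\fp$ by a conjugate over $K$ for which $v=q$. We take $a=mq$.

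Let $j\in J$. For most $\fp$, the integer $j$ is prime to $n_\fp=D\cdot\mathrm{ord}(\mu_\fp)$. So there is $\sigma_{j,\fp}\in\Gal(\Qb/K)$ raising the $n_\fp$-th roots of unity to the power $j$. It maps $\cA^{\rm nc}(\fp,\mu_\fp)$ bijectively to $\cA^{\rm nc}(\fp,\mu_\fp^j)$, and proposition \ref{p:cong} embeds this last set into the finite set $\cB_{aj}$. The image is constant for most $\fp$, and we call it $W_j$. Thus:
\begin{itemize}
\item[(W)] the sets $W_j$, $j\in J$, have the same cardinality $r\geq1$. The members of $W_j$ are non-CM, of weight $\uk+2aj\tau_0$ and conductor dividing $M$. For each $j$, they are ordinary at $(\fp,\iota_\fp)$ for most $\fp$.
\end{itemize}

Let $\Omega$ be the ultraproduct of the fields $\Fb_p$, $\fp\in\cP$. Reduction through the $\iota_\fp$ embeds $\Qb$ in $\Omega$. For $\fl\nmid N$ and $1\leq s\leq r$, let $t_{\fl,s}(j)\in\Qb$ be the $s$-th elementary symmetric function of the $\lambda_\Pi(\fl)$, $\Pi\in W_j$.

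\begin{prop}\label{p:exp}
For each $(\fl,s)$ there are finitely many $c_i\in\varpi_\fl^{-s\un}\mathscr C$ and $\alpha_i\in\Omega^\times$ such that, for all $j\in J$,
\begin{equation}\label{e:exp}
t_{\fl,s}(j)=\sum_ic_i\alpha_i^j=\psi(\fl)^s\sum_i\bar c_i\alpha_i^{-j}.
\end{equation}
Let $\Lambda$ be the countable group generated by the $\alpha_i$ for all $(\fl,s)$. The order of any torsion element of $\Lambda$ is prime to every $j\in J$.
\end{prop}
\begin{proof}
For $\fp\neq\fl$, let $z_\fp$ be the $s$-th elementary symmetric function of the $\lambda_\pi(\fl)$, $\pi\in\cA^{\rm nc}(\fp,\mu_\fp)$. It lies in $K(\zeta_{n_\fp})$ by \eqref{e:conj}. For most $\fp$ there are exactly $r$ such $\pi$, and then $\varpi_\fl^{s\un}z_\fp$ is an integer of bounded house by lemma \ref{l:bounds}. By lemma \ref{l:lox}, for most $\fp$,
\[
z_\fp=\sum_ic_i\zeta_{i,\fp}=\psi(\fl)^s\sum_i\bar c_i\zeta_{i,\fp}^{-1},\qquad\zeta_{i,\fp}^{n_\fp}=1,
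\]
where the number of terms and the $c_i$ do not depend on $\fp$. The second equality comes from lemma \ref{l:bounds}(ii). Let $\alpha_i\in\Omega$ be the class of the reductions of the $\zeta_{i,\fp}$. By the definition of $W_j$ we have $\sigma_{j,\fp}(z_\fp)\equiv t_{\fl,s}(j)$ for most $\fp$, and \eqref{e:exp} follows.

Roots of unity of $p$-power order reduce to $1$. So an element of $\Lambda$ is represented by elements of order dividing $Dd_\fp$. If it has finite order, the prime factors of this order divide $D$ or lie in $\mathcal Q$.
\end{proof}

\subsection{The ring of exponential sums}
Let $\mathscr E$ be the ring of functions $J\to\Omega$ of the form $j\mapsto\sum c_i\alpha_i^j$, with $c_i\in K$ and $\alpha_i\in\Lambda$. For $j\in J$, let $[j]$ be the automorphism of $K(\Lambda_{\rm tors})\subset\Qb$ over $K$ which raises the elements of $\Lambda_{\rm tors}$ to the power $j$. Let $\beta$ run through representatives of $\Lambda/\Lambda_{\rm tors}$. Collecting terms, we can write each $t\in\mathscr E$ as a finite sum
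\begin{equation}\label{e:normal}
t(j)=\sum_\beta[j](b_\beta)\,\beta^j,\qquad b_\beta\in K(\Lambda_{\rm tors}).
\end{equation}
The \emph{spectrum} of $t$ is the set of classes of those $\beta$ with $b_\beta\neq0$.

\begin{lemma}\label{l:ring}
Let $t\in\mathscr E$.
\begin{itemize}
\item[(i)] If $t$ vanishes on a neighbourhood of $1$ in $J$, then all $b_\beta$ are zero. In particular the spectrum is well defined.
\item[(ii)] If $tt'=1$ on a neighbourhood of $1$ for some $t'\in\mathscr E$, then the spectrum of $t$ is a single class.
\item[(iii)] Fix an embedding $\Qb(\Lambda)\to\Qb_p$. If $|t(j)|\leq B^j$ for all $j\in J$, then $|\beta|\leq B$ on the spectrum of $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda'\subset\Lambda$ be a finitely generated group containing all the $\alpha_i$ and $\beta$ involved. Choose $D'$ which kills its torsion and is such that $J'=J\cap(1+D'\Z)$ lies in the given neighbourhood. The set $J'$ is infinite by (J). For $j=1+D'y\in J'$ we have
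\[
t(j)=\sum_\beta b_\beta\beta\cdot(\beta^{D'})^y,
\]
and the $\beta^{D'}$ are distinct elements of the free abelian group $\Gamma=\Lambda'^{D'}$. By the Skolem--Mahler--Lech theorem \cite{Lec}, a non-zero element of the group ring $\Omega[\Gamma]$ defines a function of $y$ with finitely many zeros. This proves (i). In case (ii), it shows that $t$ gives a unit of the Laurent polynomial ring $\Omega[\Gamma]$, and such a unit is a monomial.

For (iii), suppose that $\beta_0$ has the largest absolute value on the spectrum and that $|\beta_0|>B$. Let $t_0$ be the part of \eqref{e:normal} with $|\beta|=|\beta_0|$. The function $\beta_0^{-j}t_0(j)$ is continuous on $J$, because $j\mapsto u^j$ is continuous on $\hat\Z$ for any unit $u\in\overline\Z_p$. It tends to $0$ as $j\to+\infty$. By (J) it vanishes identically, contrary to (i).
\end{proof}

\part{Ordinary primes and complex multiplication}

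\section{$p$-adic interpolation of the family}
We keep the notation of \S\ref{s:exp}. We now fix one $\fp\in\cP$ such that the elements of $\mathscr C$ are integral for $\iota_\fp$ and the members of $W_1$ are ordinary at $(\fp,\iota_\fp)$. This holds for most $\fp$. As $\Qb(\Lambda)$ is countable, $\iota_\fp$ extends to an embedding $\Qb(\Lambda)\to\Qb_p$, which we also fix.

\subsection{Interpolation of the Galois representations}

\begin{lemma}\label{l:cont}
For each $g\in G_F$, the function $j\mapsto\sum_{\Pi\in W_j}\tr\rho_\Pi(g)$ is continuous on $J$.
\end{lemma}
\begin{proof}
Let $\fl\nmid Np$. By lemma \ref{l:bounds}(i) we have $|t_{\fl,s}(j)|\leq1$, so $|\beta|\leq1$ on the spectrum of $t_{\fl,s}$. By \eqref{e:exp}, this spectrum is stable under inversion. Hence $|\beta|=1$ on it, and $t_{\fl,s}$ is continuous. Now apply lemma \ref{l:conv}.
\end{proof}

\subsection{Interpolation of the unit roots}
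Let $J_\fp$ be the set of $j\in J$ such that all members of $W_j$ are ordinary at $(\fp,\iota_\fp)$. For $j\in J_\fp$ we put
\[
X_j=\prod_{\Pi\in W_j}x_\Pi\in\Qb^\times.
\]

\begin{prop}\label{p:mono}
There are $b\in K(\Lambda_{\rm tors})^\times$ and $\beta\in\Lambda$ such that $X_j=[j](b)\,\beta^j$ for all $j\in J_\fp$.
\end{prop}
\begin{proof}
Write $t_s=t_{\fp,s}=\sum c_i\alpha_i^j$ as in proposition \ref{p:exp}. Since $n_{\tau_0}=0$, the number $\varpi_\fp^{\un}$ is a unit, so $|c_i|\leq1$. Lemma \ref{l:bounds}(i) gives $|t_s(j)|\leq p^{asj}$. By lemma \ref{l:ring}(iii), the terms with $|\alpha_i|>p^{as}$ add up to zero. Let $t_s^*\in\mathscr E$ be the sum of the terms with $|\alpha_i|=p^{as}$. Then $p^{asj}t_s^*(j)$ is continuous on $J$, and there is $\kappa<1$ such that
\begin{equation}\label{e:small}
\bigl|p^{asj}t_s(j)-p^{asj}t_s^*(j)\bigr|\leq\kappa^j,\qquad j\in J.
\end{equation}
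In particular, $j\in J_\fp$ if and only if $p^{arj}t_r^*(j)$ is a unit. So $J_\fp$ is an open neighbourhood of $1$.

For $j\in J_\fp$, let $v_s(j)$ be the $s$-th elementary symmetric function of the $u_\Pi$, $\Pi\in W_j$. We claim that $v_s$ is continuous. Given $e\geq1$ and $y\in\Z_p^\times$, some $g\in G_{F_\fp}$ induces the $e$-th power of Frobenius and has cyclotomic character $y$. By lemmas \ref{l:ord} and \ref{l:cont}, the function
\[
y^{-aj}\sum_{\Pi\in W_j}u_\Pi^e+y^{aj}\sum_{\Pi\in W_j}\bigl(\psi(\fp)/u_\Pi\bigr)^e
\]
is continuous on $J_\fp$. Take $y=1$ and $y=1+p$. The resulting linear system has determinant $(1+p)^{aj}-(1+p)^{-aj}$, which is continuous and non-zero. So all the power sums $\sum u_\Pi^e$ are continuous, and the claim follows.

We have $p^{aj}\lambda_\Pi(\fp)=u_\Pi+p^{2aj}\psi(\fp)/u_\Pi$. Together with \eqref{e:small}, this shows that the continuous function $v_s(j)-p^{asj}t_s^*(j)$ tends to $0$ as $j\to+\infty$ in $J_\fp$. By (J) it is identically zero. In other words,
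\[
\prod_{\Pi\in W_j}(X-x_\Pi)=X^r+\sum_{s=1}^r(-1)^st_s^*(j)X^{r-s},\qquad j\in J_\fp.
\]
The right side is a monic polynomial with coefficients in $\mathscr E$. The polynomial
\[
\prod_{\Pi\in W_j}\bigl(X^2-\lambda_\Pi(\fp)X+\psi(\fp)\bigr)
\]
also has coefficients in $\mathscr E$. Divide it by the first one in $\mathscr E[X]$. The remainder vanishes on $J_\fp$. Comparing constant terms, we find $t'\in\mathscr E$ with $t_r^*t'=\psi(\fp)^r$ on $J_\fp$. By lemma \ref{l:ring}(ii), the spectrum of $t_r^*$ is a single class. Since $X_j=t_r^*(j)$, this is the assertion.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of theorem \ref{t:main}]
Suppose that $\cP_\varepsilon$ does not have density zero, and form the sets $W_j$. Fix $j\in J$ with $j>1$. By (W), for most $\fp$ the previous section applies and $J_\fp$ contains $1$, $j$ and $j^2$. For such a prime, proposition \ref{p:mono} gives
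\[
\frac{X_j}{X_1^j}=\frac{[j](b)}{b^j},\qquad\frac{X_{j^2}}{X_j^j}=\frac{[j^2](b)}{[j](b)^j}=[j]\left(\frac{X_j}{X_1^j}\right).
\]
So there is $\sigma\in\Gal(\Qb/K)$, extending $[j]$, such that for most $\fp$
\begin{equation}\label{e:rel}
X_{j^2}=X_j^j\,\sigma(X_j)\,\sigma(X_1)^{-j}.
\end{equation}

Choose $\Pi_1\in W_{j^2}$. If $\Pi=\Pi_1\otimes\eta$ also belongs to $W_{j^2}$, then $\eta^2=1$ and $x_\Pi=\pm x_{\Pi_1}$, since these are the parameters of absolute value greater than $1$. The right side of \eqref{e:rel} is a product of powers of Satake parameters of members of $W_j$, $W_j^\sigma$ and $W_1^\sigma$. None of these is a twist of $\Pi_1$, because their weights are different from that of $\Pi_1$.

Hence the square of \eqref{e:rel} is a relation $\prod x_i^{e_i}=1$ with $e_1>0$, in which the eigenforms and the exponents do not depend on $\fp$. All the eigenforms involved are non-CM. Each has a non-integral Hecke eigenvalue, being conjugate to a form which is ordinary at some prime. By lemma \ref{l:dens}, the relation holds only on a set of density zero. But it holds for most $\fp$, and this is a contradiction.
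\end{proof}

\begin{proof}[Proof of corollary \ref{c:main}]
The number of pairs $(\fp,\mu_0)$ with $p\leq X$ has order $X^2/\log X$. For fixed $\varepsilon$, those with $\fp\in\cP_\varepsilon$ number $o(X^2/\log X)$. For a given $\fp$, the number of $\mu_0$ whose order $d=(p-1)/m$ satisfies $\varphi(d)<\varepsilon p$ is at most
\[
\sum_{m\mid p-1}\min(\varepsilon p,p/m)\leq p\sqrt\varepsilon\sum_{m\mid p-1}m^{-1/2}\leq2X\sqrt\varepsilon\sum_{\substack{m\mid p-1\\ m\leq\sqrt X}}m^{-1/2}.
\]
By the Brun--Titchmarsh inequality, for $m\leq\sqrt X$ there are $O(X/(\varphi(m)\log X))$ primes $p\leq X$ with $m\mid p-1$. As $\sum m^{-1/2}/\varphi(m)$ converges, these characters contribute $O(\sqrt\varepsilon X^2/\log X)$ pairs. Theorem \ref{t:main} applies to all other pairs. Letting $\varepsilon\to0$ proves (i).

For (ii), choose $\tau_1$ with $n_{\tau_1}>0$. Let $F'$ be the compositum of the quadratic extensions of $F$ unramified outside $N\infty$. We restrict to the primes $\fp$ whose Frobenius in $\Gal(F'/F)$ is complex conjugation at $\tau_1$. These have positive density.

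Suppose that $\pi\in\cA(\fp,\mu)$ satisfies $\pi\simeq\pi\otimes\eta$ with $\eta\neq1$, and that $\mu^4\neq1$. Then $\{\chi_1\eta_\fp,\chi_2\eta_\fp\}=\{\chi_1,\chi_2\}$ forces $\eta_\fp=1$. So $\eta$ factors through $\Gal(F'/F)$ and is trivial at $\tau_1$. On the other hand, $\pi$ is induced from the quadratic field cut out by $\eta$, and $\pi_{\tau_1}$ is a discrete series, so $\eta$ is non-trivial at $\tau_1$. Thus there are no CM forms when $\mu^4\neq1$, and (ii) follows from (i).
\end{proof}

\part{Appendix}

\section{Ordinary representations in irregular weight}\label{s:app}
We complete the proof of lemma \ref{l:ord} when some $m_\tau$ is zero. This case is needed only if $\uk$ has several components equal to $1$. We use the congruences by which $\rho_\Pi$ is constructed in \cite{Jar}.

Fix $\nu\geq1$, and let $\cO$ be as in the proof of proposition \ref{p:cong}. A suitable power of a lift of a power of the total Hasse invariant gives a form $E$ of level $M$, trivial central character and parallel weight $2w$, where $(p-1)p^\nu\mid w$, whose $q$-expansions are congruent to $1$ modulo $p^\nu$. Put $\um'=\um+w\uo$, which is a regular weight. Let $\mathbb T$ be the $\cO$-algebra of endomorphisms of $S_{\um'}(\cO)$ generated by the $T_\fl$, $\fl\nmid Np$, and by
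\[
T=\gamma^{\um'}T_\fp=U+\psi(\fp)\gamma^{2\um'}V.
\]
It is reduced, and $T$ agrees with $U$ on $q$-expansions modulo $p^\nu$.

Let $f$ be the newform of $\Pi$, which is integral by lemma \ref{l:bounds}(i). Put $\alpha=\gamma^{\um}x_\Pi$ and $\alpha'=\gamma^{\um}\psi(\fp)/x_\Pi$. The $q$-series $(U-\alpha')f$ is an eigenvector of $U$ with eigenvalue $\alpha$, and its first coefficient is the unit $\alpha$. It is congruent modulo $p^\nu$ to $(T-\alpha')(fE)\in S_{\um'}(\cO)$. So there is a homomorphism
\[
\phi:\mathbb T\to\cO/p^\nu,\qquad T_\fl\mapsto\lambda_\Pi(\fl),\quad T\mapsto\alpha.
\]
It factors through the direct factor $\mathbb T^{\rm ord}$ on which $T$ is invertible.

By Chebotarev's theorem, the traces of the Galois representations in weight $\um'$ define a function $G_F\to\mathbb T^{\rm ord}$, which $\phi$ sends to $\tr\rho_\Pi$ modulo $p^\nu$. By Hensel's lemma the unit roots define an element $u\in\mathbb T^{\rm ord}$, congruent to $p^{b+w}\gamma^{-\um'}T$ modulo $p^\nu$. The regular case of lemma \ref{l:ord} shows that the trace of $g$ in $\mathbb T^{\rm ord}$ is
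\[
y^{-b-w}u^e+y^{b+w}\bigl(\psi(\fp)/u\bigr)^e.
\]
Both $y^w$ and $(p/\mathrm{N}_{F/\Q}\gamma)^w$ are congruent to $1$ modulo $p^\nu$, so $\phi(u)=u_\Pi$. Applying $\phi$ gives the formula of lemma \ref{l:ord} modulo $p^\nu$. As $\nu$ is arbitrary, the lemma follows. \qed

\end{document}
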